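# Graph-Cover Decoding and the Intractability of Finite-Length Analysis of LDPC Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

At every block length $n$, graph-cover decoding, or equivalently linear programming decoding, is described by a polyhedral cone that can be read off from the parity-check matrix. We ask whether the error floor can be computed from this description. We show that, unless P = NP, it cannot even be roughly estimated.

Fix $\varepsilon>0$ and a binary symmetric channel, or any other quantized symmetric channel. It is NP-hard to distinguish matrices whose block error probability is at least $\exp(-n^{\varepsilon})$ from matrices for which it is at most $\exp(-n^{1/2-\varepsilon})$. The minimum BSC pseudo-weight has the same gap. Both statements hold when all rows and columns have weight at most three and the minimum distance and stopping distance are known to be at least $n/3$. The proof does not use the PCP theorem. It rests on a factor graph that has no valid configuration in any cover of moderate degree unless a given formula is satisfiable.

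For the unquantized Gaussian channel, we show that the minimum pseudo-weight is NP-hard to approximate within any constant factor.

## 1 Introduction

Density evolution [1] predicts how long, randomly chosen low-density parity-check (LDPC) codes behave under message-passing iterative decoding (MPID). A code designer, however, has one particular matrix and needs to know its error floor, which is often too low to be simulated.

Vontobel and Koetter [2] proposed graph-cover decoding (GCD) as a model for this situation. They proved that GCD is essentially the linear programming decoding (LPD) of Feldman, Wainwright, and Karger [3]. Its performance is therefore governed by the fundamental cone of the matrix and by the pseudo-weights of the vectors in that cone. The first open question in [2] asks for analytical and computational tools that characterize this object for a given matrix.

Several partial answers are known. The fractional and max-fractional weights can be minimized by linear programming [3]. There are efficiently computable lower bounds on the minimum pseudo-weight [4], and there are local search methods that find pseudo-codewords of low weight [5], [6]. On the negative side, the minimum distance is hard to compute and to approximate [7], [8], and so is the stopping distance, which is the minimum pseudo-weight for the erasure channel [9], [10]. For the binary symmetric channel (BSC) and the additive white Gaussian noise channel (AWGNC), we know of no earlier hardness result, even for exact computation of the minimum pseudo-weight.

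Our main result, Prop. 9, concerns the BSC and other quantized channels. It says that the minimum BSC pseudo-weight, and the logarithm of the block error probability at a fixed noise level, are NP-hard to approximate within a factor $n^{1/2-\varepsilon}$. This hardness is not inherited from codewords or stopping sets, because in our instances their minimum size is known and is linear in $n$. For the unquantized AWGNC we obtain a weaker result, Prop. 12.

The paper is organized as follows. Sec. 1.1 explains the basic mechanism, and Sec. 1.2 fixes notation. Sec. 2 realizes certain linear inequalities by parity checks. Sec. 3 constructs the factor graph at the heart of the reduction. Sec. 4 treats quantized channels and Sec. 5 the AWGNC. Sec. 6 relates the results to other performance measures, and Sec. 7 states what remains open. The longer proofs are in the appendix.

### 1.1 Motivating Example

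Consider five bits $\rho,z_1,z_1',z_2,z_2'$ with the three checks $\{z_1,z_1'\}$, $\{z_2,z_2'\}$, and $\{\rho,z_1,z_1',z_2,z_2'\}$. The fundamental cone consists of the non-negative vectors with $z_1=z_1'$, $z_2=z_2'$, and
$$\rho\le 2(z_1+z_2).$$
Parity checks can thus bound a sum from below. They cannot bound it from above by a single variable, since fundamental cones are closed under component-wise maximum.

The event that decoding fails supplies the missing upper bound. Suppose that the decoder's cost function is
$$-\tfrac12(1+\xi)\rho+c_1z_1+c_2z_2,$$
where $\xi>0$ is small and each $c_i$ is either $1$ or at least $2$. A non-zero vector of non-positive cost can be scaled so that $\rho=2$, and then
$$1\le z_1+z_2\le c_1z_1+c_2z_2\le 1+\xi .$$
Hence $(z_1,z_2)$ is close to a probability vector supported on the coordinates with $c_i=1$.

Such costs can be manufactured. A bit repeated $W$ times has cost $-W$ if the channel flips all its copies. We make it force a much longer repetition, called its *ballast*, whose cost is about $2W$ and is almost unaffected by noise. The net cost is then about $W$ for a flipped variable and at least about $2W$ for an undisturbed one.

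In this way a decoding failure caused by few flips becomes a collection of probability distributions with small supports. We will arrange that such a collection exists only if a given formula is satisfiable.

### 1.2 Notation

Let $\mathbf H$ be a binary parity-check matrix with $n$ columns, and let $\mathcal I_j$ be the support of its $j$-th row. The fundamental cone is
$$\mathcal K(\mathbf H)=\Big\{\boldsymbol\omega\in\mathbb R_+^n\ \Big|\ \omega_i\le\sum_{i'\in\mathcal I_j\setminus\{i\}}\omega_{i'}\ \text{ for all } j \text{ and all } i\in\mathcal I_j\Big\}.$$
Its elements are called pseudo-codewords.

We assume that the all-zeros codeword is sent, and we write $\boldsymbol\lambda$ for the vector of log-likelihood ratios (LLRs). By [2], [3], GCD/LPD *fails* if and only if $\langle\boldsymbol\lambda,\boldsymbol\omega\rangle\le0$ for some non-zero $\boldsymbol\omega\in\mathcal K(\mathbf H)$. The probability of this event is $P_{\rm e}(\mathbf H)$. Ties are counted as failures, but our results do not depend on this convention.

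The pseudo-weights of a non-zero vector $\boldsymbol\omega$ are as in [2]:

- The AWGNC pseudo-weight is $\|\boldsymbol\omega\|_1^2/\|\boldsymbol\omega\|_2^2$.
- The BSC pseudo-weight is $2e$, where $e$ is the number of largest entries, counted fractionally, that carry half of $\|\boldsymbol\omega\|_1$.
- The max-fractional weight is $\|\boldsymbol\omega\|_1/\|\boldsymbol\omega\|_\infty$.

Their minima over the non-zero pseudo-codewords are $w^{\rm AWGNC}(\mathbf H)$, $w^{\rm BSC}(\mathbf H)$, and $w^{\rm max\text{-}frac}(\mathbf H)$. The smallest number of bit flips that makes GCD/LPD fail is $\lceil w^{\rm BSC}(\mathbf H)/2\rceil$. The stopping distance is the smallest support size of a non-zero pseudo-codeword [2].

We call a binary-input output-symmetric memoryless channel *quantized* if its output alphabet is finite, its transition probabilities are positive rationals, and its capacity is non-zero. The BSC with rational cross-over probability in $(0,1/2)$ is an example. Distances between probability distributions are total variation distances. All reductions are deterministic.

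## 2 Inequality Systems and the Fundamental Cone

**Definition 1.** An *inequality system* consists of finitely many non-negative variables and finitely many constraints
$$x\le 2\sum_{y\in Y}y,$$
where $Y$ is a possibly empty multiset of variables. The *load* $d_x$ is the number of occurrences of $x$ on a left-hand side plus twice the number of its occurrences on a right-hand side. We put $L=1+\lceil\log_2\max|Y|\rceil$.

Given positive integers $n_x\ge d_x$, the system is *realized* by the following parity checks.

- Each variable $x$ gets a *class* of $n_x$ bits, joined into a path by checks of weight two.
- Each constraint with $Y\ne\emptyset$ gets a binary tree of depth at most $L$. Its root is a bit from the class of $x$. For each element of $Y$, two bits from the corresponding class form a pair of sibling leaves. The other nodes are new *auxiliary* bits. Every inner node forms a check with its two children.
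- Each constraint with $Y=\emptyset$ gets a check of weight one on a bit from the class of $x$.

No bit is used for more than one constraint. □

**Lemma 2.** *Let $\mathbf H$ realize an inequality system.*

1. *All rows and columns of $\mathbf H$ have weight at most three, and there are at most $\sum_x d_x$ auxiliary bits.*
2. *Every pseudo-codeword is constant on each class, and these constants solve the system. Every solution arises in this way.*
3. *The auxiliary entries of a pseudo-codeword sum to at most $L\sum_x d_x\,x$.*

*Proof:* See Sec. A.1. □

We use the same letter for a variable and for the value of a pseudo-codeword on its class.

## 3 A Factor Graph Without Small Pseudo-Solutions

We reduce from the following problem. Given non-empty sets $A_1,\dots,A_m\subseteq\mathbb F_2^m$ of size at most seven, are there $a_i\in A_i$ with $a_1+\dots+a_m=0$? If so, we call the instance *solvable*.

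This problem is NP-hard. Given a 3-CNF formula, introduce one coordinate for each pair of consecutive occurrences of a variable. A satisfying assignment of the $i$-th clause gives the vector that records its values in the coordinates involving that clause and is zero elsewhere. Let $A_i$ be the set of these vectors. A sum vanishes exactly when the chosen assignments agree. Padding makes the number of sets equal to the dimension, and lets us assume that $m$ is large.

Fix an integer $r\ge6$ and put
$$s=r^2,\quad C_0=(10mr^2)^{r-1},\quad C=rC_0,\quad \delta=\frac1{70mr^2C},\quad \eta=\frac1{20mr}.$$
Let $h$ be the smallest power of $2^r$ with $h^{1/r}\ge ms/\delta$, and put
$$q=h^{1+1/r},\qquad R=h^{s(r-1)-1}.$$
For fixed $r$, all these quantities are polynomial in $m$ or $1/m$. Note that $h\ge70mC$ and $h\ge3/\eta$.

The partial sums $a_1+\dots+a_i$ are too long to serve as labels, so we hash them. We use the expander of Guruswami, Umans, and Vadhan.

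**Lemma 3** ([11, Thm. 3.3])**.** *Let $F$ be irreducible of degree $m$ over $\mathbb F_q$. For a polynomial $f$ of degree less than $m$ and for $t\in\mathbb F_q$, put*
$$G_t(f)=\big(f_0(t),\dots,f_{s-1}(t)\big),\qquad f_j=f^{h^j}\bmod F .$$
*Every set $S$ of at most $h^s$ such polynomials satisfies*
$$\sum_{t\in\mathbb F_q}|G_t(S)|\ \ge\ \big(q-(m-1)(h-1)s\big)\,|S| .$$

A suitable $F$ can be found in polynomial time [12]. Since $h$ and $q$ are powers of two, $G_t$ is $\mathbb F_2$-linear, as observed in [13]. We identify $\mathbb F_2^m$ with the polynomials that have binary coefficients. With our parameters and a uniformly random $t$,
$$\mathrm E\,|G_t(S)|\ge(1-\delta)|S|\qquad\text{whenever }|S|\le h^s. \tag{1}$$
For a tuple $\boldsymbol\sigma=(\sigma_1,\dots,\sigma_\ell)$, write $G_{\boldsymbol\sigma}=(G_{\sigma_1},\dots,G_{\sigma_\ell})$.

**Lemma 4.** *Let $\mu$ be a finite measure on $\mathbb F_2^m$ whose support has at most $h^{s\ell}$ points. There are sets $S_{\boldsymbol\sigma}\subseteq\operatorname{supp}\mu$, for $\boldsymbol\sigma\in\mathbb F_q^\ell$, such that $G_{\boldsymbol\sigma}$ is injective on $S_{\boldsymbol\sigma}$ and*
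$$\mathrm E_{\boldsymbol\sigma}\,\mu(S_{\boldsymbol\sigma})\ge(1-\delta)^\ell\,\mu(\mathbb F_2^m).$$

*Proof:* See Sec. A.2. □

**Definition 5.** The factor graph $\mathsf F$ has a *site* $(i,\mathbf t)$ for each $0\le i\le m$ and $\mathbf t\in\mathbb F_q^r$. The label set of this site is $(\mathbb F_q^s)^r$ if $0<i<m$, and $\{0\}$ if $i\in\{0,m\}$. A *link* joins two sites and specifies a set of allowed pairs of labels. There are two kinds.

- A *step link* joins $(i-1,\mathbf t)$ and $(i,\mathbf t)$. It allows the pairs whose difference lies in $G_{\mathbf t}(A_i)$.
- A *swap link* joins $(i,\mathbf t)$ and $(i,\mathbf t')$ when $\mathbf t$ and $\mathbf t'$ differ in exactly one position $j$. It allows the pairs that agree outside the $j$-th block.

A *valid configuration* is a labeling of the sites that every link allows. □

**Definition 6.** A *pseudo-solution* of $\mathsf F$ consists of a probability distribution $\nu_v$ on the labels of each site $v$ and a probability distribution $\nu_e$ on the allowed pairs of each link $e$. For every site $v$ of $e$, the corresponding marginal of $\nu_e$ must be within distance $\eta$ of $\nu_v$. The pseudo-solution is *small* if every $\nu_v$ is supported on at most $R$ labels. □

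**Proposition 7.** *If the instance is solvable, then $\mathsf F$ has a valid configuration. Otherwise, $\mathsf F$ has no small pseudo-solution.*

*Proof:* See Sec. A.3. □

Averaging a valid configuration of a graph cover over its sheets gives a pseudo-solution. So for an unsolvable instance, no cover of $\mathsf F$ of degree at most $R$ has a valid configuration. For large $r$, this degree is nearly as large as $\mathsf F$ itself.

Two earlier ideas enter the construction. Using dispersers and extractors to obtain polynomial inapproximability factors goes back to Umans [14] and Zuckerman [15]. Comparing overlapping tuples is the idea behind direct-product tests [16].

## 4 Error Floors on Quantized Channels

Fix a quantized channel. Scale its LLR so that the smallest value is $-1$, and let $\kappa>0$ be its mean when zero is sent. For the statement about $w^{\rm BSC}$, we instead use vectors $\boldsymbol\lambda\in\{\pm1\}^n$ and take $\kappa=1$. Implied constants may depend on $r$ and on the channel.

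Let $V$ be twice the number of sites of $\mathsf F$ plus the number of links. Introduce a variable $z_{v,u}$ for each site $v$ and label $u$, and a variable $y_{e,w}$ for each link $e$ and allowed pair $w$. We call these variables *entries* and denote their number by $N$. Since $V=O(mq^{r+1})$ and each site or link has at most $q^{s(r+1)}$ entries,
$$V\le h^{r+4},\qquad N\le h^{r^3+2r^2+2r+4}.$$
Put
$$\gamma=h^{-r-6},\qquad W=h^{r+9},\qquad M=h^{r^3+3r^2},$$
and let $B$ be an integer within distance one of $2MW/\kappa$. Then
$$\gamma V\le h^{-2},\qquad N/M\le\gamma,\qquad \kappa B/M=(2+O(\gamma))W. \tag{2}$$

Add a variable $\rho$, a ballast variable $b_x$ for each entry $x$, and one further ballast variable $b_0$. The constraints are
$$\rho\le2\sum_u z_{v,u}\qquad\text{for each site } v, \tag{3}$$
$$z_{v,u}\le2\sum_{w:\,w_v=u}y_{e,w}\qquad\text{for each link } e,\text{ site } v \text{ of } e,\text{ and label } u, \tag{4}$$
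$$x\le Mb_x,\qquad b_x\le Mb_0\qquad\text{for each entry } x. \tag{5}$$
Since $M$ is even, this is an inequality system. Let $\mathbf H$ be its realization with the following class sizes.

| Variable | Class size | Load |
|---|---|---|
| $\rho$ | $W(V+1/h)/4$ | at most $V$ |
| entry $x$ | $W$ | $O(q)$ |
| $b_x$ | $B$ | $M+1$ |
| $b_0$ | $NB$ | $NM$ |

Here $L=O(\log h)$, so every class size is at least $L/\gamma$ times the load. By Lemma 2, every pseudo-codeword therefore satisfies
$$\text{(sum of the auxiliary entries)}\ \le\ \gamma\cdot\text{(sum of all other entries)}. \tag{6}$$
The length $n$ satisfies
$$h^{r^3}\le n\le 3NB\le h^{2r^3+6r^2}. \tag{7}$$

We call $\boldsymbol\lambda$ *regular* if its average over each ballast class is within $\gamma$ of $\kappa$. An entry is *marked* if the average of $\boldsymbol\lambda$ over its class is at most zero.

**Lemma 8.**

1. *Suppose that the instance is solvable. There is a set $\mathcal E$ of at most $2WV$ bits, disjoint from the ballast classes, with the following property. If $\boldsymbol\lambda$ is regular and equals $-1$ on $\mathcal E$, then some pseudo-codeword has negative cost.*
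2. *Suppose that the instance is not solvable. If $\boldsymbol\lambda$ is regular and at most $R$ entries are marked, then GCD/LPD does not fail.*

*Proof:* See Sec. A.4. □

We can now state the main theorem of the paper.

**Proposition 9.** *Fix $\varepsilon\in(0,1/4)$. Consider parity-check matrices $\mathbf H$ with row and column weights at most three, whose minimum distance and stopping distance are equal, known, and at least $n/3$.*

1. *It is NP-hard to distinguish*
$$w^{\rm BSC}(\mathbf H)\le n^{\varepsilon}\qquad\text{from}\qquad w^{\rm BSC}(\mathbf H)\ge n^{1/2-\varepsilon}.$$
2. *For every fixed quantized channel, it is NP-hard to distinguish*
$$P_{\rm e}(\mathbf H)\ge\exp(-n^{\varepsilon})\qquad\text{from}\qquad P_{\rm e}(\mathbf H)\le\exp(-n^{1/2-\varepsilon}).$$

*Proof:* See Sec. A.5. □

The codes in this construction have vanishing rate, but this is not essential.

**Corollary 10.** *For every $R_0<1$ there is an $\alpha>0$ with the following property. Both gaps in Prop. 9 remain NP-hard for codes of rate at least $R_0$, bounded column weight, and stopping distance $\Omega(n)$. In the second statement, the channel is any BSC with rational cross-over probability in $(0,\alpha)$.*

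*Proof:* For any fixed ratio of checks to bits, [17] constructs Tanner graphs of constant bit degree $c$ in which every set $S$ of bits, up to a fixed fraction of the length $n'$, has at least $7c|S|/8$ neighbors. By [18], LPD on such a graph corrects all patterns of at most $\alpha n'$ flips for some $\alpha>0$. Its stopping distance is therefore $\Omega(n')$, and its error probability is $e^{-\Omega(n')}$ on the channels considered.

Take the direct sum of $\mathbf H$ with such a matrix, where $n'$ is a large enough constant times $n$. Decoding fails on the direct sum exactly when it fails on one of the summands. □

## 5 The AWGNC Pseudo-Weight

The argument of Sec. 4 needs the LLRs to be bounded from below. For the unquantized AWGNC we use a different reduction, and we amplify its gap with product codes, as was done for the minimum distance in [8].

**Lemma 11.** *Let $\mathbf H_1\times\mathbf H_2$ impose the checks of $\mathbf H_1$ on every row of an array and those of $\mathbf H_2$ on every column. Then*
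$$w^{\rm AWGNC}(\mathbf H_1\times\mathbf H_2)=w^{\rm AWGNC}(\mathbf H_1)\,w^{\rm AWGNC}(\mathbf H_2).$$

*Proof:* Call the two factors on the right $w_1$ and $w_2$. Let $\Omega$ be a pseudo-codeword of the product, and let $\mathbf p$ be its vector of row sums. Each row of $\Omega$ lies in $\mathcal K(\mathbf H_1)$, so $\|\mathbf p\|_2^2\ge w_1\|\Omega\|_2^2$. The vector $\mathbf p$ is a sum of columns and so lies in $\mathcal K(\mathbf H_2)$. Hence
$$\|\Omega\|_1^2=\|\mathbf p\|_1^2\ge w_2\|\mathbf p\|_2^2\ge w_1w_2\|\Omega\|_2^2 .$$
The outer product of two minimizers attains equality. □

**Proposition 12.** *For matrices with row and column weights at most three, $w^{\rm AWGNC}(\mathbf H)$ is NP-hard to approximate within any constant factor. Unless NP has quasi-polynomial-time algorithms, no polynomial-time algorithm approximates it within $2^{(\log n)^{1-\varepsilon}}$, for any $\varepsilon>0$.*

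*Proof:* See Sec. A.6. □

In the other direction, there is a simple approximation algorithm.

**Lemma 13.** *The quantity $w^{\rm AWGNC}(\mathbf H)$ can be approximated within a factor $\sqrt n$ in polynomial time.*

*Proof:* The number $w=w^{\rm max\text{-}frac}(\mathbf H)$ is computed by $n$ linear programs [3], and $w\le w^{\rm AWGNC}(\mathbf H)$ by [2]. Since $\|\boldsymbol\omega\|_2\ge\|\boldsymbol\omega\|_\infty$, we also have $w^{\rm AWGNC}(\mathbf H)\le\min(w^2,n)\le w\sqrt n$. □

## 6 The Relationship to Other Measures of Performance

### 6.1 Minimum Distance and Stopping Sets

The matrices in Prop. 9 all have the same qualitative behavior under maximum-likelihood decoding and on the erasure channel. The two cases differ only through pseudo-codewords of very large support, in which a few entries carry just over half of the total mass. Knowing the minimum distance and the stopping distance therefore does not make the error floor of GCD/LPD tractable.

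### 6.2 Bounds and Search Methods

Unless P = NP, every polynomial-time lower bound on $w^{\rm BSC}(\mathbf H)$ is too small by a factor $n^{1/2-\varepsilon}$ on some matrices. The same limitation applies to the upper bounds found by any deterministic polynomial-time search for bad error patterns, such as a deterministic run of the method in [6]. Such methods may of course work well on particular families of codes.

### 6.3 Real Nullspaces

Taking absolute values maps the real nullspace of $\mathbf H$ into $\mathcal K(\mathbf H)$ [19]. The analogue of the AWGNC pseudo-weight for a subspace is its $\ell_1$–$\ell_2$ distortion, whose inapproximability is studied in [20]. Results for subspaces do not directly transfer to fundamental cones, which are closed under component-wise maximum and cannot express general linear equations.

## 7 Conclusions

The fundamental cone determines the finite-length behavior of GCD/LPD exactly, and it has a short description. Nevertheless, unless P = NP, no efficient method can locate the error floor of an arbitrary LDPC code under this decoder, even approximately. This gives a negative answer to the computational part of the first question in [2] for general matrices.

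The answer is incomplete in three respects.

- It concerns GCD/LPD only. We prove nothing about sum-product or min-sum decoding, so it falls short of a finite-length theory of MPID. Our graphs also contain long paths of weight-two checks, and we do not know whether the result holds for regular graphs of large girth.
- We do not know whether the exponent $1/2$ in Prop. 9 is optimal. It arises because each of about $R$ entries needs its own ballast of about $R$ bits.
- For the unquantized AWGNC, a wide gap remains between Prop. 12 and Lemma 13.

## A Proofs

### A.1 Proof of Lemma 2

A bit in a class lies in at most two path checks and one further check. An auxiliary bit lies in two checks. A tree with $2|Y|$ leaves has fewer than $2|Y|$ inner nodes. This proves the first statement.

A check of weight two forces equality, and a check of weight three imposes the three triangle inequalities. In a pseudo-codeword, every inner node is therefore at most the sum of the leaves below it. Applied to the roots, this gives the constraints of the system. Since each leaf has fewer than $L$ auxiliary ancestors, it also gives the third statement.

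Conversely, take a solution of the system. We assign values from each root downwards, keeping every node at most the sum of the leaves below it. If the children of a node are inner nodes, split its value into two non-negative summands that maintain this property. If they are leaves, they have a common value $y$ and the node is at most $2y$. The triangle inequalities hold in both cases. □

### A.2 Proof of Lemma 4

Let $\ell=1$. Form $S_t$ by choosing a heaviest point in each fiber of $G_t$ that meets the support. Then
$$\mu(S_t)=\int_0^\infty\big|G_t(\{x:\mu(x)>\theta\})\big|\,d\theta,$$
and the claim follows from (1).

For $\ell>1$, divide the support into at most $h^{s(\ell-1)}$ groups of size at most $h^s$. Apply the first case to each group, using $\sigma_1$. The selected points carry an expected fraction at least $1-\delta$ of the mass, and each fiber of $G_{\sigma_1}$ contains at most $h^{s(\ell-1)}$ of them. Apply the induction hypothesis to the selected points in each fiber, using $(\sigma_2,\dots,\sigma_\ell)$. □

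### A.3 Proof of Proposition 7

If $a_1+\dots+a_m=0$, label the site $(i,\mathbf t)$ by $G_{\mathbf t}(a_1+\dots+a_i)$. By linearity, this configuration is valid.

Now suppose that the instance is not solvable and that a small pseudo-solution exists. For every link, the distributions of its two sites have a coupling under which the pair is allowed with probability at least $1-2\eta$.

Choose $\mathbf t\in\mathbb F_q^r$ uniformly. Given $\mathbf t$, glue the couplings of the step links into a Markov chain $U_0,\dots,U_m$, so that $U_i$ has distribution $\nu_{(i,\mathbf t)}$. Let $a_i$ be the first element of $A_i$ with $U_i-U_{i-1}=G_{\mathbf t}(a_i)$, or the first element of $A_i$ if there is none. Put $X_i=a_1+\dots+a_i$.

Let $\mathcal G_0$ be the event that all $m$ steps are allowed. It has probability at least $1-2m\eta$, and on it $U_i=G_{\mathbf t}(X_i)$ for all $i$. The aim is to show that $X_i$ depends only weakly on $\mathbf t$.

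*Claim.* There are events $\mathcal G_0\supseteq\mathcal G_1\supseteq\dots\supseteq\mathcal G_m$ and measures $\mu_0,\dots,\mu_m$ on $\mathbb F_2^m$ such that:

- $\mu_i$ has mass at most $C$ and is supported on at most $10mCR$ points;
- $\Pr(\mathcal G_i,\ X_i=x\mid\mathbf t)\le\mu_i(x)$ for all $\mathbf t$ and $x$;
- $\Pr(\mathcal G_{i-1}\setminus\mathcal G_i)\le4/(10m)$ for $i\ge1$.

For $i=0$, take the unit mass at zero. The induction step has four parts, each of which discards probability at most $1/(10m)$. We write $\mathbf t_{-j}$ for $\mathbf t$ with its $j$-th position deleted.

*Step 1: make the hash injective.* Put $\mu'(x)=\sum_{a\in A_i}\mu_{i-1}(x-a)$. Then
$$\Pr(\mathcal G_{i-1},\ X_i=x\mid\mathbf t)\le\mu'(x).$$
The measure $\mu'$ has mass at most $7C$, and its support has at most $70mCR\le h^{s(r-1)}$ points. Take the sets $S_{\boldsymbol\sigma}$ of Lemma 4 with $\ell=r-1$.

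Let $\mathcal G'$ be the part of $\mathcal G_{i-1}$ on which $X_i\in S_{\mathbf t_{-j}}$ for all $j$. The discarded probability is at most $r(r-1)\delta\cdot7C\le1/(10m)$. Define
$$f(\mathbf t,x)=\Pr(\mathcal G',\ X_i=x\mid\mathbf t).$$

*Step 2: use the swap links.* Let $\nu^j_{\mathbf t}$ be the image of $\nu_{(i,\mathbf t)}$ under deletion of the $j$-th block. For $\boldsymbol\sigma=\mathbf t_{-j}$, let $\bar\nu^j_{\boldsymbol\sigma}$ be this distribution with $t_j$ set to zero. The swap links show that $\nu^j_{\mathbf t}$ and $\bar\nu^j_{\boldsymbol\sigma}$ are within distance $2\eta$. Define
$$\varphi_j(\boldsymbol\sigma,x)=\begin{cases}\bar\nu^j_{\boldsymbol\sigma}(G_{\boldsymbol\sigma}(x))&\text{if }x\in S_{\boldsymbol\sigma},\\0&\text{otherwise.}\end{cases}$$

We have $f(\mathbf t,x)\le\nu^j_{\mathbf t}(G_{\boldsymbol\sigma}(x))$, and $f(\mathbf t,x)=0$ for $x\notin S_{\boldsymbol\sigma}$. Since $G_{\boldsymbol\sigma}$ is injective on $S_{\boldsymbol\sigma}$,
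$$\sum_x\varphi_j(\boldsymbol\sigma,x)\le1,\qquad\sum_x\big(f(\mathbf t,x)-\varphi_j(\boldsymbol\sigma,x)\big)_+\le2\eta .$$
With $\varphi(\mathbf t,x)=\min_j\varphi_j(\mathbf t_{-j},x)$, it follows for every $\mathbf t$ that
$$\sum_x\big(f(\mathbf t,x)-\varphi(\mathbf t,x)\big)_+\le2r\eta=\frac1{10m}. \tag{8}$$

*Step 3: remove the dependence on $\mathbf t$.* Put $\mu(x)=\sum_j\mathrm E_{\boldsymbol\sigma}\,\varphi_j(\boldsymbol\sigma,x)$. This measure has mass at most $r$.

Fix $x$ and $\theta>0$. By Markov's inequality, each of the $r$ projections $\mathbf t\mapsto\mathbf t_{-j}$ of the set $\{\mathbf t:\varphi(\mathbf t,x)>\theta\}$ has density at most $\mu(x)/\theta$. The Loomis–Whitney inequality [21] states that the $(r-1)$-th power of the density of a set is at most the product of the densities of these projections. Hence
$$\Pr_{\mathbf t}\big(\varphi(\mathbf t,x)>\theta\big)\le\big(\mu(x)/\theta\big)^{r/(r-1)}.$$
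Integrating over $\theta\ge C_0\mu(x)$ and summing over $x$ gives
$$\sum_x\mathrm E_{\mathbf t}\big(\varphi(\mathbf t,x)-C_0\mu(x)\big)_+\le r(r-1)\,C_0^{-1/(r-1)}\le\frac1{10m}. \tag{9}$$

*Step 4: reduce the support.* Let $\pi(x)=\Pr_{\mathbf t}(f(\mathbf t,x)>0)$. For fixed $\mathbf t$, the points $x$ with $f(\mathbf t,x)>0$ have distinct images $G_{\mathbf t}(x)$ in the support of $\nu_{(i,\mathbf t)}$. Since the pseudo-solution is small, $\sum_x\pi(x)\le R$.

Put $\mu_i(x)=C_0\mu(x)$ if $\pi(x)\ge1/(10mC)$, and $\mu_i(x)=0$ otherwise. This measure has the required mass and support size. The omitted points satisfy
$$\sum_{x:\,\pi(x)<1/(10mC)}\mathrm E_{\mathbf t}\min\big(f(\mathbf t,x),C_0\mu(x)\big)\le\frac{rC_0}{10mC}=\frac1{10m}. \tag{10}$$

Using independent auxiliary randomness, shrink $\mathcal G'$ to an event $\mathcal G_i$ with
$$\Pr(\mathcal G_i,\ X_i=x\mid\mathbf t)=\min\big(f(\mathbf t,x),\mu_i(x)\big).$$
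By (8)–(10), this discards probability at most $3/(10m)$. The claim follows.

We now have $\Pr(\mathcal G_m)\ge1-2m\eta-2/5>1/2$. On this event $G_{\mathbf t}(X_m)=U_m=0$, whereas $X_m\ne0$ because the instance is not solvable. For $x\neq0$, applying (1) to $\{0,x\}$ gives $\Pr(G_{\mathbf t}(x)=0)\le2\delta$. Therefore
$$\Pr(\mathcal G_m)\le\sum_{x\ne0}\mu_m(x)\Pr\big(G_{\mathbf t}(x)=0\big)\le2C\delta<\tfrac12,$$
which is a contradiction. □

### A.4 Proof of Lemma 8

*First statement.* Take a valid configuration of $\mathsf F$. Put $\rho=4$. Give the site entries of the configuration the value $2$, its link entries the value $1$, and all other entries the value $0$. The entries then sum to $V$. Put $b_x=x/M$ and $b_0=2/M^2$. This solves (3)–(5), so it extends to a pseudo-codeword.

Let $\mathcal E$ be the union of the classes of $\rho$ and of the non-zero entries. By (2), (6), and the boundedness of the LLRs, the contributions to the cost are as follows.

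| Bits | Cost |
|---|---|
| class of $\rho$ | $-W(V+1/h)$ |
| classes of the entries | $-WV$ |
| classes of the $b_x$ | $(2+O(\gamma))WV$ |
| class of $b_0$ | $O(\gamma W)$ |
| auxiliary bits | $O(\gamma WV)$ |

The total is $W(-1/h+O(h^{-2}))<0$.

*Second statement.* Suppose that a non-zero pseudo-codeword has cost at most zero. Let $\bar\lambda_x$ be the average of $\boldsymbol\lambda$ over the class of $x$, and let $n_\rho$ be the size of the class of $\rho$. Every LLR is at least $-1$, so by (6) the auxiliary bits are accounted for if we lower all other LLRs by $\gamma$. By regularity,
$$0\ge-(1+\gamma)n_\rho\,\rho+\sum_x\Big[W(\bar\lambda_x-\gamma)x+B(\kappa-2\gamma)b_x\Big]+NB(\kappa-2\gamma)b_0, \tag{11}$$
where the sum runs over the entries. By (2) and (5), each bracket is at least $(1-O(\gamma))Wx$. If $x$ is unmarked, it is at least $2(1-O(\gamma))Wx$.

If $\rho=0$, then (11) forces $b_0=0$. Then all variables vanish by (5), and so does the pseudo-codeword. We may therefore scale so that $\rho=4$. From (11) and (2) we obtain
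$$\sum_x x+\sum_{x\text{ unmarked}}x\ \le\ V+\frac1h+O(\gamma V)\ \le\ V+\frac2h. \tag{12}$$

By (3), the entries of each site sum to at least $2$. By (4), the entries of each link sum to at least $1$. These lower bounds add up to $V$. Thus (12) shows that each of these sums exceeds its lower bound by at most $2/h$, and that the unmarked entries have total value at most $2/h$.

Let $z'_v$ be the vector $(z_{v,u})_u$ with its unmarked entries replaced by zero. Its sum lies between $2-2/h$ and $2+2/h$. Normalize $z'_v$ to a distribution $\nu_v$, and normalize $(y_{e,w})_w$ to a distribution $\nu_e$.

For a site $v$ of $e$, both $\nu_v$ and, by (4), the corresponding marginal of $\nu_e$ dominate $z'_v/(2+4/h)$. This vector has sum at least $1-3/h$, so the two distributions are within distance $3/h\le\eta$. Each $\nu_v$ is supported on marked entries, of which there are at most $R$. We have found a small pseudo-solution, contradicting Prop. 7. □

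### A.5 Proof of Proposition 9

For fixed $r$, the matrix $\mathbf H$ is computed in polynomial time, and its weights are at most three by Lemma 2.

By (3) and (5), every non-zero pseudo-codeword has $b_0>0$, so its support contains the class of $b_0$. The indicator vector of this class is a codeword, since its bits enter the trees only as sibling pairs. Thus the minimum distance and the stopping distance both equal $NB$, which is at least $n/3$ by (7).

Put $k=2WV\le2h^{2r+13}$ and recall that $R=h^{r^3-r^2-1}$. By (7), we can choose $r$ so that, for large $m$,
$$k\le n^{\varepsilon/2},\qquad R\ge n^{1/2-\varepsilon}.$$

*First statement.* Here $\kappa=1$. If the instance is solvable, flipping exactly the bits of $\mathcal E$ gives a regular vector on which decoding fails. Hence $w^{\rm BSC}(\mathbf H)\le2k\le n^\varepsilon$.

If it is not solvable, consider any pattern of at most $R$ flips. It marks at most $R$ entries, and it changes each ballast average by at most $2R/B\le\gamma$. By Lemma 8, decoding does not fail. Hence $w^{\rm BSC}(\mathbf H)>2R$.

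*Second statement.* By Hoeffding's inequality, $\boldsymbol\lambda$ is irregular with probability at most
$$2(N+1)\,e^{-\Omega(\gamma^2B)}\le e^{-2R}.$$
The entries are marked independently, each with probability $e^{-\Omega(W)}$. The probability that more than $R$ of them are marked is at most
$$N^Re^{-\Omega(WR)}\le e^{-2R}.$$
For an unsolvable instance, Lemma 8 therefore gives $P_{\rm e}(\mathbf H)\le e^{-R}$.

For a solvable instance, let $p_*>0$ be the probability that a scaled LLR equals $-1$. The event that $\boldsymbol\lambda=-1$ on $\mathcal E$ has probability at least $p_*^k$. It is independent of regularity, because $\mathcal E$ avoids the ballast classes. Hence $P_{\rm e}(\mathbf H)\ge p_*^k/2\ge\exp(-n^\varepsilon)$. □

### A.6 Proof of Proposition 12

By [22], given a graph and an integer $k$, it is NP-hard to distinguish the case in which there is a vertex cover of size $k$ from the case in which every vertex cover is larger than $1.1k$. Put $\xi=10^{-4}$. By taking disjoint copies, we may assume that $k\ge10/\xi$.

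*The system.* Introduce variables $\rho$, $b$, and $z_v$ for each vertex $v$, with the constraints
$$z_v\le2\rho,\qquad\rho\le2(z_u+z_v)\ \text{ for each edge } uv,\qquad\rho\le2kb.$$
Realize this system with a class of size $4k^2\Lambda$ for $b$ and of size $\Lambda$ for every other variable, where $\Lambda=(10/\xi)L^2\sum_xd_x^2$.

By Lemma 2 and the Cauchy–Schwarz inequality, the auxiliary bits increase both $\|\boldsymbol\omega\|_1$ and $\|\boldsymbol\omega\|_2^2$ by a factor of at most $1+\xi/10$. We ignore them for now.

A non-zero solution has $b>0$. Scale it so that $4kb=1$. Then $\rho\le1/2$ and $z_v\le1$. With $S=\sum_vz_v$ and $T=\sum_vz_v^2\le S$, its pseudo-weight is $\Lambda Q$, where
$$Q=\frac{(k+\rho+S)^2}{1/4+\rho^2+T}.$$

*If there is a cover of size $k$,* take $\rho=1/2$ and let $z$ be the indicator vector of the cover. This gives $Q\le4k+1$.

*If there is no cover of size at most $1.1k$,* we claim that every non-zero solution has $Q>4k(1+\xi)$. Otherwise $(k+S)^2\le4k(1+\xi)(T+1/2)$, and hence
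$$(k-S)^2+4k(S-T)\le4\xi k(k+S).$$
For $S>2k$, the left-hand side exceeds $k(k+S)/3$, which is impossible. So $S\le2k$, and the right-hand side is at most $12\xi k^2$. It follows that
$$|S-k|\le0.035k,\qquad S-T=\sum_vz_v(1-z_v)\le3\xi k .$$

Some $z_v$ exceeds $1/2$, since otherwise $S-T\ge S/2$. Thus $\rho>1/4$, and the vertices with $z_v>1/16$ form a cover. The size of this cover is at most $S+16(S-T)<1.1k$, a contradiction.

Restoring the auxiliary bits, it is NP-hard to distinguish
$$w^{\rm AWGNC}\le4k\Lambda(1+\xi/4)\qquad\text{from}\qquad w^{\rm AWGNC}\ge4k\Lambda(1+4\xi/5).$$
The ratio of these two bounds is at least $1+\xi/2$.

*Amplification.* Let $n_0$ be the length of this matrix, and take its $t$-fold product. By Lemma 11, the gap becomes at least $(1+\xi/2)^t$.

The product has row weights at most three and column weights at most $3t$. Replace each bit by a path of $3t$ equal bits, and attach each of its checks to a different copy. This restores column weight at most three and multiplies every AWGNC pseudo-weight by exactly $3t$. The final length is $n=3t\,n_0^t$.

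A large constant $t$ gives the first statement. For the second, take $t=\lceil(\log n_0)^a\rceil$ with $a$ a large constant. The reduction then takes quasi-polynomial time, and the gap is $2^{\Omega((\log n)^{a/(a+1)})}$. □
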